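\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[round]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\UU}{\mathcal{U}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\opens}[1]{\mathcal{O}(#1)}
\newcommand{\Patch}{\mathsf{Patch}}
\newcommand{\cn}[1]{\mathbf{c}(#1)}
\newcommand{\is}{\vcentcolon\equiv}
\newcommand{\id}{\mathsf{id}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Patch Topology beyond Local Compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

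\begin{abstract}
  The Scott continuous nuclei on a locale $A$ are the opens of a locale
  $\Patch(A)$. Escard\'o showed that this is the regular coreflection of $A$,
  with respect to perfect maps, when $A$ is stably locally compact. In
  predicative univalent foundations, only the spectral case was known. We prove,
  without resizing axioms, that for \emph{every} locale $A$ with a small basis
  and every regular locale $X$, the perfect maps $X \to A$ correspond to the
  proper maps $X \to \Patch(A)$. It follows that $\Patch(A)$ is the regular
  coreflection of $A$ exactly when $A$ has a basis of perfect neighbourhoods. We
  also characterize the locales that have a regular coreflection of any kind.
  The predicative coreflection of stably compact locales, conjectured by
  Arrieta, Escard\'o and Tosun, is a special case.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

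A continuous map of locales is \emph{perfect} if the right adjoint of its frame
homomorphism is Scott continuous. \citet{esc99,esc01} proved, in the internal
language of a topos, that locally compact regular locales are coreflective among
stably locally compact locales and perfect maps. The coreflection of $A$ is the
locale $\Patch(A)$ whose opens are the Scott continuous nuclei on $A$.
\citet{aet} constructed $\Patch(A)$ in predicative univalent foundations and
established its universal property for \emph{spectral} $A$. They conjectured
that their approach, in which frames are large but have small bases, extends to
stably compact locales. This is still listed as future work by
\citet[\S7.3.1]{tosun}.

In this paper, we prove the conjecture, and we find the exact range of validity
of the coreflection. This range is larger than the one known impredicatively,
because local compactness turns out to be irrelevant. Our results are the
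following, where $A$ is an arbitrary locale with a small basis.
\begin{enumerate}
  \item\label{i:lift} For regular $X$, every perfect map $X \to A$ lifts to a
    unique \emph{proper} map $X \to \Patch(A)$ (Theorem~\ref{thm:lift}).
  \item\label{i:range} The locale $\Patch(A)$ is regular if and only if $A$ is
    the image of a regular locale under a perfect map, if and only if $A$ is
    \emph{locally perfect}. In that case it is the regular coreflection of $A$
    (Theorem~\ref{thm:main}).
  \item\label{i:exist} In general, $A$ has a regular coreflection if and only if
    it has a largest perfect sublocale that is locally perfect
    (Theorem~\ref{thm:main}). This can fail even when $A$ is compact and has a
    basis of compact opens (Example~\ref{ex:none}), so regular locales are not
    coreflective among all locales and perfect maps.
  \item A locally compact locale is locally perfect if and only if it is stably
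    locally compact. Hence Escard\'o's theorem holds predicatively, and
    restricts to the conjectured coreflection (Corollary~\ref{cor:conjecture}).
\end{enumerate}

Informally, a locale is locally perfect if each open $U$ is covered by opens $V$
with $V \subseteq S \subseteq U$ for some perfect sublocale $S$. In a regular
locale one can take $S$ closed, and in a stably locally compact locale one can
take $S$ compact. The proof of (\ref{i:lift}) uses only a weak consequence of
regularity, which we call the \emph{$\delta$-Hausdorff} property. Every locale
with closed diagonal has it, and so does every Hausdorff space. We therefore
obtain Hausdorff coreflections by the same argument.

The paper is organized as follows. Section~\ref{sec:foundations} fixes the type
theory, and Section~\ref{sec:locales} collects what we need about locales and the
patch frame. Section~\ref{sec:regular} treats regular and $\delta$-Hausdorff
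locales, and Section~\ref{sec:locperf} treats locally perfect ones. In
Section~\ref{sec:lift} we construct the lift of a perfect map. In
Section~\ref{sec:coreflection} we derive the coreflection theorems and give
examples that mark their limits.

We end this introduction with some remarks on earlier work. Predicative patch
constructions for stably compact locales given by \emph{presentations} are due to
\citet{cz}; see also \citet{kawai}. A recent classical account, again for stably
locally compact spaces, is given by \citet{lehner}. Outside that class,
\citet{ss} showed that Scott continuous nuclei on fit frames are closed, and
\citet{bm} showed the same for sober $T_1$-spaces. Our formula for the right
adjoint of the lift is the one in \citep[Lemma~8.9]{aet}. The change is that we
compute its left adjoint from a basis of the \emph{domain} $X$ rather than from
compact opens of $A$, so that nothing has to be assumed about $A$. To our
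knowledge, (\ref{i:lift})--(\ref{i:exist}) are new in classical mathematics as
well.

\section{Foundations}\label{sec:foundations}

Our setting is that of \citet[\S2]{aet}: Martin-L\"of type theory with
universes, lists, univalence and propositional truncation. We use no resizing,
excluded middle or choice, except in a few comparisons and examples that are
marked as impredicative or classical. The main development does not need set
replacement either. The proofs are also valid in a topos, where all smallness
conditions are vacuous.

We fix a universe $\UU$ and call a type \emph{small} if it is equivalent to a
type in $\UU$. By univalence, being small is a proposition. The phrases
\emph{there is} and \emph{for some} refer to truncated existence.

\begin{convention}\label{conv:trunc}
  When proving a proposition, we may choose a witness for a truncated hypothesis,
  such as the existence of a basis. We may do the same when constructing an
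  adjoint or a least upper bound, since these are unique and so their existence
  is a proposition.
\end{convention}

\section{Locales}\label{sec:locales}

A \emph{frame} is a poset in $\UU^+$ with small-valued order, finite meets and
joins of small families, in which binary meets distribute over these joins. A
locale $X$ is given by its frame $\opens{X}$, and a continuous map $f : X \to Y$
by a frame homomorphism $f^* : \opens{Y} \to \opens{X}$. Directed families are
always small and inhabited. A map between frames is \emph{Scott continuous} if it
preserves directed joins, and is a \emph{preframe map} if it also preserves
finite meets.

\begin{definition}[Based locale]
  A \emph{basis} of $X$ is a small family $(B_i)_{i : I}$ of opens such that
  $U = \bigvee \{B_i \mid B_i \le U\}$ for every open $U$. The locale is
  \emph{based} if it has some basis.
\end{definition}

By passing to lists of indices, we always arrange that a chosen basis is closed
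under finite joins, so that the join above is directed. If $X$ is based, then
$\opens{X}$ has Heyting implications $V \Rightarrow U$, and every frame
homomorphism out of $\opens{X}$ has a right adjoint \citep[\S5]{aet}. We write
$\neg V$ for $V \Rightarrow 0$.

As usual, $V \ll U$ means that every directed family with join above $U$ has a
member above $V$. The relation $V \prec U$ means that there is an open $W$, called
a \emph{witness}, with $V \wedge W = 0$ and $U \vee W = 1$. In a based locale it
is equivalent to $\neg V \vee U = 1$, and so it is small. Both relations are
preserved by decreasing $V$ or increasing $U$, and by finite joins on the left.
Moreover, $V \prec U$ and $V' \prec U'$ imply $V \wedge V' \prec U \wedge U'$.

\begin{definition}[Compactness conditions]
  A locale is \emph{compact} if $1 \ll 1$. It is \emph{locally compact} if it is
  based and each open $U$ is the join of some directed family of opens
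  $V \ll U$. It is \emph{stable} if $V \ll U$ and $V \ll U'$ imply
  $V \ll U \wedge U'$. A \emph{stably locally compact} locale is a stable and
  locally compact one, and it is \emph{stably compact} if it is also compact.
\end{definition}

\subsection{Perfect and proper maps}

\begin{definition}
  A continuous map $f : X \to Y$ is \emph{perfect} if $f^*$ has a Scott
  continuous right adjoint $f_*$. It is \emph{proper} if, in addition,
  \[
    f_*(W \vee f^*U) = f_*W \vee U
    \qquad \text{for all $W : \opens{X}$ and $U : \opens{Y}$}.
  \]
  A perfect map is a \emph{surjection} if $f^*$ reflects the order, or
  equivalently if $f_*f^* = \id$. We then call $Y$ a \emph{perfect image} of $X$.
\end{definition}

The inequality $\ge$ in the displayed equation always holds. Perfect maps
compose, and a perfect surjection satisfies $f_*0 = 0$.

\begin{lemma}\label{lem:perfect}
  Let $f : X \to Y$ be perfect.
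  \begin{enumerate}
    \item The map $f^*$ preserves $\ll$.
    \item If $f$ is a surjection, then $f^*$ reflects $\ll$, and $Y$ is based,
      compact or locally compact whenever $X$ is.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $(T_n)$ denote a directed family. If $V \ll U$ and
  $f^*U \le \bigvee_n T_n$, then $U \le \bigvee_n f_*T_n$, so $f^*V \le T_n$ for
  some $n$. This proves (1).

  Now let $f$ be a surjection. If $f^*V \ll f^*U$ and $U \le \bigvee_n T_n$, then
  $f^*V \le f^*T_n$ for some $n$, and so $V \le T_n$. Thus $f^*$ reflects $\ll$,
  and compactness passes to $Y$. Whenever $f^*U = \bigvee_n T_n$, we have
  $U = \bigvee_n f_*T_n$. Hence $f_*$ sends a basis to a basis. Finally, if
  $T_n \ll f^*U$, then $f^*f_*T_n \ll f^*U$, and so $f_*T_n \ll U$.
\end{proof}

A \emph{nucleus} on $A$ is an inflationary, idempotent and meet-preserving map
$j : \opens{A} \to \opens{A}$. It is \emph{perfect} if it is Scott continuous. In
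that case, its fixed points form a frame $\opens{A_j}$ in which finite meets and
directed joins are computed as in $\opens{A}$. So there is a perfect map
$m_j : A_j \to A$, with $m_j^* = j$ and with right adjoint the inclusion. We call
$A_j$ a \emph{perfect sublocale}. Smaller nuclei give larger sublocales.

\begin{lemma}\label{lem:image}
  Let $f : X \to A$ be perfect, and let $j$ be a perfect nucleus on $A$. Then
  $f_*f^*$ is a perfect nucleus. We have $j \le f_*f^*$ if and only if
  $f = m_j \circ h$ for a perfect map $h$. This $h$ is unique, and it is a
  surjection if and only if $j = f_*f^*$.
\end{lemma}
\begin{proof}
  The first claim is immediate. If $j \le f_*f^*$, then $f^*j = f^*$ and
  $jf_* = f_*$. So $f^*$ restricts to a frame homomorphism $h^*$ on
  $\opens{A_j}$, with Scott continuous right adjoint $f_*$. It is unique because
  $m_j^*$ is onto. Conversely, if $f = m_j \circ h$, then
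  $f_*f^* = h_*h^*j \ge j$, with equality exactly when $h_*h^* = \id$.
\end{proof}

\subsection{The patch frame}

We use the following result of \citet[\S\S6--7]{aet}, whose impredicative version
is due to \citet{esc98}. \emph{The perfect nuclei on any locale, ordered
pointwise, have finite meets and small joins, and satisfy the frame distributive
law. Finite meets and directed joins are computed pointwise.} The least nucleus
is $\id$.

If $A$ is based, then two perfect nuclei can be compared on a basis, so their
order is small-valued. They are then the opens of a locale $\Patch(A)$. We do not
claim that $\Patch(A)$ is based in general. The \emph{closed nucleus} $\cn{U}$ is
the perfect nucleus $T \mapsto U \vee T$.

\begin{lemma}\label{lem:eps}
  For based $A$, there is a perfect surjection $\eps : \Patch(A) \to A$ with
  $\eps^*U = \cn{U}$ and $\eps_*j = j(0)$. Moreover,
  \begin{equation}\label{eq:join-closed}
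    (j \vee \cn{U})(T) = j(U \vee T).
  \end{equation}
  In particular, $\eps_*(j \vee \eps^*U) = j(U)$, and $j \vee \cn{U}$ is the top
  nucleus if and only if $j(U) = 1$.
\end{lemma}
\begin{proof}
  We have $\cn{U} \le j$ if and only if $U \le j(0)$. So $\eps^*$ is a left
  adjoint, and it preserves finite meets by distributivity. Evaluation at $0$ is
  Scott continuous, and $\cn{U}(0) = U$. The map $T \mapsto j(U \vee T)$ is a
  perfect nucleus above $j$ and $\cn{U}$. Any nucleus $k$ above both satisfies
  $j(U \vee T) \le k(k(T)) = k(T)$, which gives \eqref{eq:join-closed}.
\end{proof}

\section{Regular and $\delta$-Hausdorff locales}\label{sec:regular}

\begin{definition}[Regular locale]
  A locale is \emph{regular} if it is based and each open $U$ is the join of some
  small family of opens $V \prec U$.
\end{definition}

For any chosen basis, $U$ is then the directed join of the basic opens
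$B_i \prec U$.

\subsection{The $\delta$-Hausdorff property}

Let $X$ be based, and let $\varphi : \opens{X} \to \opens{X}$ be Scott
continuous. We put
\[
  \delta(\varphi) \quad\is\quad \bigvee_{i : I} \varphi(B_i) \wedge \neg B_i .
\]
The first part of the next lemma shows that this is independent of the basis.

\begin{lemma}\label{lem:delta}
  Let $X$ be based and $\varphi$ Scott continuous.
  \begin{enumerate}
    \item The open $\delta(\varphi)$ is the least upper bound of the opens
      $\varphi(V) \wedge \neg V$, where $V$ ranges over all of $\opens{X}$.
    \item If $\varphi(V) \le W \vee V$ for all $V$, then $\delta(\varphi) \le W$.
    \item The operation $\delta$ preserves finite pointwise meets.
  \end{enumerate}
\end{lemma}
\begin{proof}
  By Scott continuity, $\varphi(V) \wedge \neg V$ is the join of the opens
  $\varphi(B_i) \wedge \neg V$ with $B_i \le V$. Each of these is below
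  $\varphi(B_i) \wedge \neg B_i$, which gives (1). For (2), note that
  $(W \vee V) \wedge \neg V \le W$. For (3), taking $V = 0$ shows that $\delta$
  sends the constant map $1$ to $1$. Clearly $\delta$ is monotone, and
  $\delta(\varphi) \wedge \delta(\psi) \le \delta(\varphi \wedge \psi)$ because
  \[
    \varphi(V) \wedge \neg V \wedge \psi(V') \wedge \neg V'
    \;\le\; (\varphi \wedge \psi)(V \vee V') \wedge \neg (V \vee V'). \qedhere
  \]
\end{proof}

\begin{definition}[$\delta$-Hausdorff locale]
  A locale $X$ is \emph{$\delta$-Hausdorff} if it is based and
  $\varphi(U) \le \delta(\varphi) \vee U$ for every preframe map
  $\varphi : \opens{X} \to \opens{X}$ and every open $U$.
\end{definition}

By Lemma~\ref{lem:delta}(2), every preframe map $\varphi$ on such a locale
satisfies
\begin{equation}\label{eq:delta}
  \delta(\varphi) \le W
  \quad\text{if and only if}\quad
  \varphi(V) \le W \vee V \text{ for all } V.
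\end{equation}

\begin{lemma}\label{lem:reg-delta}
  Every regular locale is $\delta$-Hausdorff.
\end{lemma}
\begin{proof}
  The open $\varphi(U)$ is the join of the $\varphi(B_i)$ with
  $\neg B_i \vee U = 1$. For each such $i$, we have
  $\varphi(B_i) \le (\varphi(B_i) \wedge \neg B_i) \vee U$.
\end{proof}

The following lemma justifies the name. The predicative results do not depend on
it.

\begin{lemma}\label{lem:compare}
  \begin{enumerate}
    \item In a topos, every locale with closed diagonal is $\delta$-Hausdorff.
    \item Classically, the locale of a $T_0$-space is $\delta$-Hausdorff if and
      only if the space is Hausdorff.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) Let $p, q : X \times X \to X$ be the projections, and write
  $V \odot W$ for $p^*V \vee q^*W$. \citet{jv} proved that $\odot$ is the
  universal map out of $\opens{X} \times \opens{X}$ that is a preframe map in
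  each argument. So, given $\varphi$, there is a preframe map
  $\Theta : \opens{X \times X} \to \opens{X}$ with
  $\Theta(V \odot W) = \varphi(V) \vee W$. We claim that, for every finite join
  $E$ of opens of the form $p^*T \wedge q^*\neg T$, and for all $V$ and $W$,
  \[
    \Theta(E \vee (V \odot W)) \wedge \neg V \;\le\; \delta(\varphi) \vee W.
  \]
  For the empty join, this is Lemma~\ref{lem:delta}(1). For
  $E' = E \vee (p^*T \wedge q^*\neg T)$, the left-hand side is
  \[
    Z \;=\; \Theta\big(E \vee ((V \vee T) \odot W)\big) \wedge
        \Theta\big(E \vee (V \odot (W \vee \neg T))\big) \wedge \neg V.
  \]
  The inductive hypothesis for the second factor gives
  $Z \le \delta(\varphi) \vee W \vee \neg T$. For the first factor it gives
  $Z \wedge \neg T \le \delta(\varphi) \vee W$. Together these prove the claim.

  Let $D$ be the directed join of all such $E$. It is the largest open disjoint
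  from the diagonal. As the diagonal is closed, $U \odot 0 \le D \vee (0 \odot U)$.
  Applying $\Theta$, and then the claim with $V = 0$ and $W = U$, we get
  $\varphi(U) \le \delta(\varphi) \vee U$.

  (2) Let $X$ be Hausdorff and $x \in \varphi(U) \setminus U$. The opens
  $\neg N$, for $N$ an open neighbourhood of $x$, form a directed cover of $U$.
  So $x \in \varphi(\neg N) \cap \neg\neg N \subseteq \delta(\varphi)$ for some
  $N$. Conversely, suppose that $y \in U$ and $x \notin U$. Let $\varphi(V)$ be
  $X$ if $y \in V$, and empty otherwise. Then $x \in \delta(\varphi)$, so
  $x \in \neg V$ for some open neighbourhood $V$ of $y$.
\end{proof}

\subsection{Proper images}

For regular locales, the next two lemmas are familiar from the theory of proper
maps \citep{vermeulen}.

\begin{lemma}\label{lem:perfect-proper}
  Every perfect map $g : X \to Y$ into a $\delta$-Hausdorff locale is proper.
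\end{lemma}
\begin{proof}
  Fix $W : \opens{X}$, and consider the preframe map
  $\varphi(U) \is g_*(W \vee g^*U)$. We have
  $\varphi(V) \wedge \neg V \le g_*((W \vee g^*V) \wedge g^*\neg V) \le g_*W$. So
  $\delta(\varphi) \le g_*W$, and therefore $\varphi(U) \le g_*W \vee U$.
\end{proof}

\begin{definition}[Admissible class]
  A class $\CC$ of $\delta$-Hausdorff locales is \emph{admissible} if, for every
  proper surjection $X \to Y$ with $X$ in $\CC$, the locale $Y$ is in $\CC$.
\end{definition}

\begin{lemma}\label{lem:admissible}
  The classes of regular, locally compact regular, compact regular, and
  $\delta$-Hausdorff locales are admissible.
\end{lemma}
\begin{proof}
  Let $g : X \to Y$ be a proper surjection with $X$ based. By
  Lemma~\ref{lem:perfect}, $Y$ is based and inherits compactness and local
  compactness. Note that $g_*V \wedge g_*\neg V = g_*0 = 0$ for all $V$.

  Suppose that $X$ is regular. Then $U = \bigvee \{g_*B_i \mid B_i \prec g^*U\}$.
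  For $B_i \prec g^*U$, we have $g_*\neg B_i \vee U = g_*(\neg B_i \vee g^*U) = 1$,
  and hence $g_*B_i \prec U$. So $Y$ is regular.

  Suppose that $X$ is $\delta$-Hausdorff. Let $\psi$ be a preframe map on
  $\opens{Y}$, and put $\varphi \is g^*\psi g_*$. We claim that, for every finite
  join $E$ of opens of the form $\varphi(T) \wedge \neg T$, and for all $V$,
  \[
    \psi(g_*V) \wedge g_*(\neg V \vee E) \;\le\; \delta(\psi).
  \]
  For the empty join, this follows from $g_*\neg V \le \neg g_*V$. For
  $E' = E \vee (\varphi(T) \wedge \neg T)$, distributivity and properness give
  \begin{align*}
    g_*(\neg V \vee E')
    &\;=\; \big(g_*(\neg V \vee E) \vee \psi(g_*T)\big)
           \wedge g_*(\neg V \vee \neg T \vee E)\\
    &\;\le\; g_*(\neg V \vee E) \vee
           \big(\psi(g_*T) \wedge g_*(\neg(V \wedge T) \vee E)\big).
  \end{align*}
  Taking the meet with $\psi(g_*V)$, and using the inductive hypothesis at $V$
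  and at $V \wedge T$, proves the claim. The case $V = 1$ and Scott continuity
  yield $g_*\delta(\varphi) \le \delta(\psi)$. Since
  $g^*\psi(U) = \varphi(g^*U) \le \delta(\varphi) \vee g^*U$, we conclude that
  $\psi(U) \le g_*\delta(\varphi) \vee U \le \delta(\psi) \vee U$.
\end{proof}

\begin{remark}\label{rmk:diagonal}
  In a topos, the locales with closed diagonal also form an admissible class.
  Indeed, proper maps are stable under pullback and composition, and include
  closed embeddings \citep{vermeulen}. So, for a proper surjection $g : X \to Y$
  with $\Delta_X$ closed, the map $\Delta_Y \circ g = (g \times g) \circ \Delta_X$
  is proper. Its image is therefore closed, and this image is the diagonal of $Y$.
\end{remark}

\section{Locally perfect locales}\label{sec:locperf}

\begin{definition}[Locally perfect locale]
  A \emph{perfect basis} of $A$ is a small family $(V_s, k_s)_{s : S}$, with
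  $V_s$ an open and $k_s$ a perfect nucleus, such that for all opens $T$ and $U$:
  \begin{enumerate}[label={$(\mathsf{PB\arabic*})$}, leftmargin=4em]
    \item\label{pb1} $k_s(T) \wedge V_s \le T$ for every $s$;
    \item\label{pb2} $U = \bigvee \{V_s \mid s \lhd U\}$, where $s \lhd U$ means
      $k_s(U) = 1$.
  \end{enumerate}
  The locale is \emph{locally perfect} if it has some perfect basis.
\end{definition}

Condition \ref{pb1} says that the perfect sublocale $A_{k_s}$ contains $V_s$, and
$s \lhd U$ says that it is contained in $U$. By \ref{pb1}, $s \lhd U$ implies
$V_s \le U$. By \ref{pb2}, a locally perfect locale is based. We may replace $S$ by
the type of lists over $S$, sending a list to the join of its opens and the meet
of its nuclei. This preserves both conditions, so we always assume that the join
in \ref{pb2} is directed.

Every regular locale is locally perfect, with perfect basis
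$(B_i, \cn{\neg B_i})$. To treat locally compact locales, we first recall some
facts from predicative domain theory \citep{dejong}.

\begin{lemma}\label{lem:lc}
  Let $A$ be locally compact, with basis $(B_i)$.
  \begin{enumerate}
    \item The relation $\ll$ is small-valued, and each $U$ is the directed join
      of the basic opens $B_i \ll U$.
    \item If $V \ll U$, then $V \ll B_i \ll U$ for some $i$.
    \item A continuous map $f : X \to A$ is perfect if $f^*$ preserves $\ll$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Smallness is a proposition, so we may choose a directed family of opens
  $T_n \ll U$ with join $U$. Then $V \ll U$ is equivalent to the small
  proposition that $V \le T_n$ for some $n$. Writing each $T_n$ as a join of basic
  opens completes (1). For (2), the opens $B_l$ such that $B_l \ll B_i \ll U$ for
  some $i$ form a directed family with join $U$, so one of them is above $V$. For
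  (3), let $(T_n)$ be directed in $\opens{X}$, and let
  $B_i \ll f_*(\bigvee_n T_n)$. Then $f^*B_i \ll \bigvee_n T_n$, so
  $B_i \le f_*T_n$ for some $n$.
\end{proof}

\begin{lemma}\label{lem:stable}
  Every locally perfect locale is stable, and every stably locally compact locale
  is locally perfect.
\end{lemma}
\begin{proof}
  Let $A$ be locally perfect, with $V \ll U$ and $V \ll U'$. Choose $s \lhd U'$
  with $V \le V_s$. If $U \wedge U' \le \bigvee_n T_n$ with $(T_n)$ directed, then
  \[
    U \le k_s(U) = k_s(U \wedge U') \le \bigvee_n k_s(T_n).
  \]
  So $V \le k_s(T_n) \wedge V_s \le T_n$ for some $n$. This shows
  $V \ll U \wedge U'$.

  Now let $A$ be stably locally compact. We use the nuclei of \citet{esc01},
  restricted to a basis. For each $i$ with $B_i \ll 1$, put
  \[
    k_i(T) \quad\is\quad \bigvee \{ B_l \Rightarrow T \mid B_i \ll B_l \}.
  \]
  By Lemma~\ref{lem:lc}(2), there is an index $l$ with $B_i \ll B_l$. By
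  stability and the same lemma, for any two such indices $l$ and $l'$ there is
  $m$ with $B_i \ll B_m \le B_l \wedge B_{l'}$. So the join is directed, and $k_i$
  is inflationary and preserves binary meets.

  For Scott continuity, let $(T_n)$ be directed and $C \ll k_i(\bigvee_n T_n)$.
  Interpolate $C \ll C' \ll k_i(\bigvee_n T_n)$. Then
  $C' \wedge B_l \le \bigvee_n T_n$ for some $l$ with $B_i \ll B_l$. Interpolate
  again, $B_i \ll B_m \ll B_l$. Stability gives $C \wedge B_m \ll C' \wedge B_l$,
  so $C \wedge B_m \le T_n$ for some $n$, and hence $C \le k_i(T_n)$.

  By Scott continuity, $k_i(k_i(T))$ is the join of the opens
  $(B_l \wedge B_{l'}) \Rightarrow T$ with $B_i \ll B_l$ and $B_i \ll B_{l'}$.
  These are below $k_i(T)$, so $k_i$ is a perfect nucleus. The pairs $(B_i, k_i)$
  satisfy \ref{pb1}, since $B_i \le B_l$. Finally, $B_i \ll U$ implies
  $B_i \ll B_l \le U$ for some $l$, and hence $k_i(U) = 1$. This gives \ref{pb2}.
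\end{proof}

\section{Lifting perfect maps to $\Patch$}\label{sec:lift}

In this section, $A$ is any based locale, and $f : X \to A$ is a perfect map
with $X$ based. For $W : \opens{X}$ and $U : \opens{A}$, define
\[
  f_\sharp(W)(U) \quad\is\quad f_*(W \vee f^*U).
\]

\begin{lemma}\label{lem:sharp}
  This defines a Scott continuous map
  $f_\sharp : \opens{X} \to \opens{\Patch(A)}$. For every perfect nucleus $j$,
  \[
    j \le f_\sharp(W)
    \quad\text{if and only if}\quad
    f^*jf_*V \le W \vee V \text{ for all } V : \opens{X}.
  \]
\end{lemma}
\begin{proof}
  The expression $f_*(W \vee f^*U)$ is Scott continuous in both variables. As a
  function of $U$, it is inflationary and preserves binary meets, and it is
  idempotent because $f^*f_* \le \id$. By adjunction, $j \le f_\sharp(W)$ says that
  $f^*jU \le W \vee f^*U$ for all $U$. Taking $U = f_*V$ gives the stated
  condition. Conversely, take $V = f^*U$ and use $U \le f_*f^*U$.
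\end{proof}

The following lemma is the reason why the lift is proper.

\begin{lemma}\label{lem:cut}
  Let $j$ and $k$ be perfect nuclei on $A$ with $j \le k$ and
  $f_\sharp(W) \le k$. Then, for every $V : \opens{X}$,
  \[
    f_\sharp\big(W \vee (f^*jf_*V \wedge \neg V)\big) \;\le\; k.
  \]
\end{lemma}
\begin{proof}
  Fix $U : \opens{A}$, and put $T \is f_*V$ and
  $Z \is f_*\big(W \vee (f^*jT \wedge \neg V) \vee f^*U\big)$. We have to show that
  $Z \le k(U)$. Discarding $\neg V$, we get
  \[
    Z \le f_\sharp(W)(jT \vee U) \le k(jT \vee U) \le k(k(T \vee U)) = k(T \vee U).
  \]
  On the other hand, $f^*T \le V$ gives $f^*(Z \wedge T) \le W \vee f^*U$, so
  $Z \wedge T \le f_\sharp(W)(U) \le k(U)$. Therefore
  \[
    Z \le k(Z) \wedge k(T \vee U) = k\big((Z \wedge T) \vee (Z \wedge U)\big)
      \le k(k(U)) = k(U). \qedhere
  \]
\end{proof}

\begin{theorem}\label{thm:lift}
  Let $A$ be any based locale, and let $X$ be $\delta$-Hausdorff, for instance
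  regular. For every perfect map $f : X \to A$, there is exactly one proper map
  $\bar f$ that makes the diagram
  \begin{center}
    \begin{tikzcd}
      & \Patch(A) \arrow[d, "\eps"] \\
      X \arrow[ur, dashed, "\bar f"] \arrow[r, swap, "f"] & A
    \end{tikzcd}
  \end{center}
  commute. It is given by $\bar f^*(j) = \delta(f^*jf_*)$ and
  $\bar f_* = f_\sharp$. If $f$ is a surjection, then so is $\bar f$.
\end{theorem}
\begin{proof}
  For a perfect nucleus $j$, the composite $f^*jf_*$ is a preframe map on
  $\opens{X}$. Define $\bar f^*(j) \is \delta(f^*jf_*)$. By \eqref{eq:delta} and
  Lemma~\ref{lem:sharp}, $\bar f^*$ is left adjoint to $f_\sharp$, so it preserves
  small joins. The assignment $j \mapsto f^*jf_*$ preserves finite meets, and so
  does $\delta$, by Lemma~\ref{lem:delta}(3). Thus $\bar f$ is a continuous map,
  and it is perfect by Lemma~\ref{lem:sharp}. We have
  $\eps_*f_\sharp(W) = f_\sharp(W)(0) = f_*W$, so $\eps \circ \bar f = f$ by
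  uniqueness of adjoints.

  For properness, fix $W$ and $j$, and put $k \is f_\sharp(W) \vee j$. Let $E$
  range over the finite joins of the opens $f^*jf_*B_i \wedge \neg B_i$, indexed
  by lists. By Lemma~\ref{lem:cut} and induction on the list,
  $f_\sharp(W \vee E) \le k$. The directed join of the opens $W \vee E$ is
  $W \vee \bar f^*j$. Hence $f_\sharp(W \vee \bar f^*j) \le k$, as required.

  For uniqueness, let $g$ be proper with $\eps \circ g = f$. Then
  \begin{align*}
    g_*(W)(U)
    &\;=\; \eps_*(g_*W \vee \eps^*U) && [\text{Lemma~\ref{lem:eps}}]\\
    &\;=\; \eps_*g_*(W \vee g^*\eps^*U) && [\text{$g$ is proper}]\\
    &\;=\; f_*(W \vee f^*U) && [\eps \circ g = f].
  \end{align*}
  So $g_* = f_\sharp$, and therefore $g = \bar f$.

  Finally, if $f$ is a surjection, then $f_\sharp(0) = f_*f^*$ is the least
  nucleus. Properness then gives $\bar f_*\bar f^*j = f_\sharp(0) \vee j = j$.
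\end{proof}

Since $\eps$ is perfect, composition with $\eps$ is thus a bijection from the
proper maps $X \to \Patch(A)$ to the perfect maps $X \to A$. The basis of $A$ was
used only to make the order of $\opens{\Patch(A)}$ small-valued.

\begin{remark}
  Some separation condition on $X$ is necessary. If the identity of $X$ has a
  proper lift $g$, then the computations above give $g_*W = \cn{W}$ and
  $g_*g^* = \id$, so every perfect nucleus on $X$ is closed. This fails for the
  Sierpi\'nski locale. It also fails for some frames that are Hausdorff in the
  weaker sense considered by \citet{bm}.
\end{remark}

\section{The coreflection property of $\Patch$}\label{sec:coreflection}

\subsection{When $\Patch$ is regular}

\begin{theorem}\label{thm:regular}
  For a based locale $A$, the locale $\Patch(A)$ is regular if and only if $A$ is
  locally perfect. If $(V_s, k_s)_{s : S}$ is a perfect basis of $A$, then the
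  nuclei
  \[
    P_{t,r} \quad\is\quad \cn{V_t} \wedge k_r \qquad (t, r : S)
  \]
  form a basis of $\Patch(A)$.
\end{theorem}
\begin{proof}
  Observe first that \ref{pb1} is equivalent to $k_s \wedge \cn{V_s} = \id$. By
  Lemma~\ref{lem:eps}, $s \lhd U$ is equivalent to $k_s \vee \cn{U}$ being the top
  nucleus.

  Suppose that $\Patch(A)$ is regular, with basis $(Q_s)$. Put
  $V_s \is Q_s(0)$, and let $k_s \is \neg Q_s$, computed in $\opens{\Patch(A)}$.
  Then \ref{pb1} holds because $\cn{V_s} \le Q_s$. Moreover, $s \lhd U$ is
  equivalent to $Q_s \prec \cn{U}$. So $\cn{U}$ is the directed join of the $Q_s$
  with $s \lhd U$, and evaluating at $0$ gives \ref{pb2}.

  Conversely, let a perfect basis be given, and let $j$ be a perfect nucleus. For
  every $s$, we have $\cn{jV_s} \wedge k_s \le j$, because
  \[
    (jV_s \vee T) \wedge k_s(T) \;\le\; j(V_s \wedge k_s(T)) \vee T \;\le\; j(T).
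  \]
  Call a triple $(t,s,r)$ \emph{good} if $t \lhd jV_s$ and $s \lhd V_r$. The good
  triples form a small type. For a good triple, $k_t$ witnesses
  $\cn{V_t} \prec \cn{jV_s}$, and $\cn{V_r}$ witnesses $k_r \prec k_s$. Hence
  \[
    P_{t,r} \;\prec\; \cn{jV_s} \wedge k_s \;\le\; j.
  \]
  Let $j'$ be the join of the $P_{t,r}$ over all good triples. It remains to show
  that $j \le j'$. For any open $U$, three uses of \ref{pb2} and the Scott
  continuity of $j$ give
  \[
    j(U) \;=\; \bigvee_{r \lhd U} jV_r
         \;=\; \bigvee_{r \lhd U} \, \bigvee_{s \lhd V_r} jV_s
         \;=\; \bigvee_{r \lhd U} \, \bigvee_{s \lhd V_r} \,
               \bigvee_{t \lhd jV_s} V_t.
  \]
  Each triple in the last join is good and has $k_r(U) = 1$. So
  $V_t \le P_{t,r}(U) \le j'(U)$. Thus every $j$ is the join of a small family of
  nuclei $P_{t,r} \prec j$, which proves both remaining claims.
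\end{proof}

\subsection{The universal property}

Let $\CC$ be an admissible class. A \emph{$\CC$-image} is a perfect image of a
member of $\CC$. By Lemma~\ref{lem:perfect}, every $\CC$-image is based. A
\emph{$\CC$-coreflection} of $A$ is a perfect map $\rho : R \to A$, with $R$ in
$\CC$, such that every perfect map from a member of $\CC$ to $A$ factors through
$\rho$ by a unique perfect map.

\begin{theorem}\label{thm:main}
  Let $\CC$ be an admissible class and $A$ a based locale. The following are
  logically equivalent.
  \begin{enumerate}
    \item\label{m:image} $A$ is a $\CC$-image.
    \item\label{m:patch} $\Patch(A)$ belongs to $\CC$.
    \item\label{m:eps} The map $\eps : \Patch(A) \to A$ is a $\CC$-coreflection.
    \item\label{m:surj} $A$ has a $\CC$-coreflection that is a surjection.
  \end{enumerate}
  When $\CC$ is the class of regular locales, they hold if and only if $A$ is
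  locally perfect.

  In general, $A$ has a $\CC$-coreflection if and only if there is a largest one,
  $A_j$, among the perfect sublocales of $A$ that are $\CC$-images. The
  coreflection is then $m_j \circ \eps : \Patch(A_j) \to A$.
\end{theorem}
\begin{proof}
  $(\ref{m:image}) \to (\ref{m:patch})$. A perfect surjection $X \to A$ with $X$
  in $\CC$ lifts to a proper surjection $X \to \Patch(A)$, by
  Theorem~\ref{thm:lift}. Now use admissibility.

  $(\ref{m:patch}) \to (\ref{m:eps})$. By Lemma~\ref{lem:perfect-proper}, every
  perfect map into $\Patch(A)$ is proper. So the lift of Theorem~\ref{thm:lift} is
  unique among perfect maps.

  The implication $(\ref{m:eps}) \to (\ref{m:surj})$ holds because $\eps$ is a
  surjection, and $(\ref{m:surj}) \to (\ref{m:image})$ is immediate. The
  statement about regular locales is Theorem~\ref{thm:regular}.

  For the last part, we use Lemma~\ref{lem:image} throughout. Suppose that
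  $\rho : R \to A$ is a $\CC$-coreflection, and put $j \is \rho_*\rho^*$. Then
  $A_j$ is a perfect image of $R$. Let $h : X \to A_k$ be any perfect surjection
  with $X$ in $\CC$, and put $f \is m_k \circ h$. We have $f_*f^* = k$, and
  $f = \rho \circ g$ for some perfect $g$. Hence
  $k = \rho_*g_*g^*\rho^* \ge j$, so $A_j$ is the largest.

  Conversely, suppose that $A_j$ is the largest, and let $f : X \to A$ be perfect
  with $X$ in $\CC$. The perfect sublocale given by $f_*f^*$ is a $\CC$-image, so
  $j \le f_*f^*$. Thus $f$ factors uniquely through $m_j$, by a perfect map. By
  $(\ref{m:image}) \to (\ref{m:eps})$ for $A_j$, that map factors uniquely
  through $\eps : \Patch(A_j) \to A_j$.
\end{proof}

In particular, regular locales are coreflective in the category of locally perfect
locales and perfect maps, and $\delta$-Hausdorff locales are coreflective in the
category of their perfect images. By Remark~\ref{rmk:diagonal}, the latter
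statement also holds, in a topos, for locales with closed diagonal. We now return
to the conjecture.

\begin{corollary}\label{cor:conjecture}
  The following hold without resizing axioms.
  \begin{enumerate}
    \item The stably locally compact locales are exactly the perfect images of
      locally compact regular locales. The stably compact locales are exactly the
      perfect images of compact regular locales.
    \item $\Patch$ exhibits locally compact regular locales as a coreflective
      subcategory of stably locally compact locales, with perfect maps in both.
    \item $\Patch$ exhibits compact regular locales and continuous maps as a
      coreflective subcategory of stably compact locales and perfect maps.
  \end{enumerate}
\end{corollary}
\begin{proof}
  In any locale,
  \begin{equation}\label{eq:prec-ll}
    P \prec U \text{ and } Q \ll 1 \quad\text{imply}\quad P \wedge Q \ll U.
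  \end{equation}
  Indeed, let $W$ witness $P \prec U$, and let $U \le \bigvee_n T_n$ with $(T_n)$
  directed. Then $Q \le W \vee T_n$ for some $n$, and so $P \wedge Q \le T_n$.
  Consequently, a regular locale is locally compact as soon as $1$ is the join of
  a small family of opens $Q \ll 1$.

  Let $A$ be stably locally compact. Then $\Patch(A)$ is regular, by
  Lemma~\ref{lem:stable} and Theorem~\ref{thm:regular}. Since $\eps^*$ preserves
  joins and $\ll$, the observation above shows that $\Patch(A)$ is locally
  compact. It is compact if $A$ is, again because $\eps^*$ preserves $\ll$.
  Conversely, a perfect image of a locally compact regular locale is locally
  compact by Lemma~\ref{lem:perfect}. It is locally perfect by
  Theorem~\ref{thm:main}, and hence stable by Lemma~\ref{lem:stable}. Compact
  regular locales are locally compact, and compactness passes to perfect images.
  This proves (1), and (2) follows from Theorem~\ref{thm:main} and
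  Lemma~\ref{lem:admissible}.

  For (3), it remains to see that continuous maps between compact regular locales
  are perfect. In such a locale, $\prec$ implies $\ll$ by \eqref{eq:prec-ll}, and
  $\ll$ implies $\prec$ by regularity. Frame homomorphisms preserve $\prec$, so
  Lemma~\ref{lem:lc}(3) applies.
\end{proof}

If $A$ is spectral, then the pairs $(K, K \Rightarrow -)$ with $K$ a compact open
form a perfect basis \citep[Lemma~8.2]{aet}. The nuclei $P_{t,r}$ are then
complemented, so $\Patch(A)$ is compact with a basis of clopens. In this way,
Theorem~\ref{thm:main} specializes to the main theorem of \citet{aet}.

\subsection{Examples and limits}

We first check that Theorem~\ref{thm:main} reaches locales to which
Corollary~\ref{cor:conjecture} does not apply.

\begin{example}
  Let $R$ be a nontrivial regular locale that is not locally compact, such as the
  topology of Baire space. Let $\opens{A}$ consist of the pairs $(U,V)$ of opens
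  of $R$ with $V \le U$. The inclusion into $\opens{R} \times \opens{R}$ has the
  Scott continuous right adjoint $(U,V) \mapsto (U, U \wedge V)$. So $A$ is a
  perfect image of the regular locale $R + R$, and it is locally perfect. It is
  not regular, because $(U,V) \prec (1,0)$ forces $U = 0$. It is not locally
  compact, because $U \mapsto (U,U)$ exhibits $R$ as a perfect image of $A$.
\end{example}

The one-point locale $\mathbf{1}$, whose opens are the small propositions, is
compact regular. Say that $A$ has \emph{enough perfect points} if $U \le V$
whenever $p^*U \le p^*V$ for all perfect $p : \mathbf{1} \to A$.

\begin{corollary}\label{cor:points}
  Let $A$ be based with enough perfect points, and let $\CC$ be an admissible
  class containing $\mathbf{1}$. Then $A$ has a $\CC$-coreflection if and only if
  $\Patch(A)$ belongs to $\CC$.
\end{corollary}
\begin{proof}
  Every perfect point factors through a $\CC$-coreflection, which is therefore a
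  surjection. Apply Theorem~\ref{thm:main}.
\end{proof}

Classically, every point is perfect, since every directed family of truth values
has a largest member. So a spatial locale has a regular coreflection if and only
if it is locally perfect. In particular, a locally compact sober space has one if
and only if it is stably locally compact. The next example is fully constructive.

\begin{example}\label{ex:none}
  Let $P$ be the poset $\{a,b\} + \mathbb{N}$ whose only strict inequalities are
  $a < n$ and $b < n$, for $n : \mathbb{N}$. Let $\opens{A}$ be the frame of upper
  subsets of $P$. The compact opens ${\uparrow}p$ form a basis, and $A$ is compact.
  Each $p : P$ gives a point whose right adjoint sends a proposition $\alpha$ to
  $\{q \mid q \le p \to \alpha\}$. This is Scott continuous because the order is
  decidable. So $A$ has enough perfect points.

  We claim that $A$ has no $\CC$-coreflection, for any admissible $\CC$ containing
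  $\mathbf{1}$. Otherwise, there is a perfect surjection $f : X \to A$ with $X$
  $\delta$-Hausdorff. The opens $K \is f^*{\uparrow}a$ and
  $K' \is f^*{\uparrow}b$ are compact. Hence
  $\varphi(V) \is \bigvee \{1 \mid K \le V\}$ is a preframe map. It satisfies
  $\delta(\varphi) \le \neg K$, and so $1 = \varphi(K) \le \neg K \vee K$. If
  $K \wedge K' \le \bigvee_n T_n$ with $(T_n)$ directed, then
  $K' \le \neg K \vee T_n$ for some $n$, and so $K \wedge K' \le T_n$. Thus
  $K \wedge K'$ is compact. By Lemma~\ref{lem:perfect}, the open
  ${\uparrow}a \wedge {\uparrow}b = \mathbb{N}$ is compact too. This is false, as it
  is covered by its finite initial segments.
\end{example}

Finally, surjectivity cannot be dropped from Theorem~\ref{thm:main}(\ref{m:surj}).
We show this classically, using an ordinal sum like those considered by
\citet{bm}.

\begin{example}
  Let $M$ be a nontrivial atomless complete Boolean algebra with top element $u$.
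  Let $\opens{A}$ be $M$ with a new top element $1$ adjoined. We claim that
  $f^*u = 0$ for every perfect $f : X \to A$ with $X$ regular.

  Otherwise, there is $V \ne 0$ with $V \prec f^*u$. The perfect nucleus
  $j \is f_\sharp(\neg V)$ then has $j(u) = 1$ and $j(0) \ne 1$, so that
  $j(0) < u$. Choose a maximal ideal $J$ of $M$ containing $j(0)$. Since $M$ is
  atomless, $\bigvee J = u$, and so $j(x) = 1$ for some $x \in J$. The complement
  $x'$ of $x$ in $M$ satisfies $x' \le j(x') \wedge j(x) = j(0)$. Hence $x' \in J$,
  a contradiction.

  Therefore every such $f$ factors through $A_{\cn{u}}$, which is the one-point
  locale. This point is the regular coreflection of $A$, and it is not a
  surjection.
\end{example}

\section{Summary and discussion}

We have given a universal property of $\Patch(A)$ that holds for every based
locale $A$, and we have used it to determine when $\Patch(A)$ is a coreflection
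and when a coreflection exists at all. Compared with \citep{esc01,aet}, the
argument has three new ingredients.
\begin{enumerate}
  \item The lift of a perfect map is built from the operation $\delta$ on its
    domain. It needs no compact opens, no open nuclei and no frame of all nuclei.
  \item The lift is proper. This gives its uniqueness, and it transfers
    separation and compactness properties from a perfect cover of $A$ to
    $\Patch(A)$.
  \item Perfect bases replace the way-below relation. They are only required to
    exist, so the lack of a canonical basis for stably compact locales, noted by
    \citet[\S7.3.1]{tosun}, causes no difficulty.
\end{enumerate}

Some questions remain. We have no description of the perfect images of
$\delta$-Hausdorff locales that is as concrete as local perfectness. We do not
claim that the $\delta$-Hausdorff property is the weakest hypothesis on $X$ under
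which Theorem~\ref{thm:lift} holds. Unlike the development of \citet{aet}, our
proofs have not been checked in a proof assistant.

\begin{thebibliography}{99}

\bibitem[Arrieta et~al.(2024)]{aet}
I.~Arrieta, M.~H. Escard\'o and A.~Tosun.
The patch topology in univalent foundations.
arXiv:2402.03134, 2024. Numbering refers to the arXiv version.

\bibitem[Bezhanishvili and Melzer(2026)]{bm}
G.~Bezhanishvili and S.~D. Melzer.
When is double negation Scott continuous?
arXiv:2608.17107, 2026.

\bibitem[Coquand and Zhang(2003)]{cz}
T.~Coquand and G.-Q. Zhang.
A representation of stably compact spaces, and patch topology.
\emph{Theoretical Computer Science} 305:77--84, 2003.

\bibitem[de~Jong(2023)]{dejong}
T.~de~Jong.
\emph{Domain Theory in Constructive and Predicative Univalent Foundations}.
PhD thesis, University of Birmingham, 2023.

\bibitem[Escard\'o(1998)]{esc98}
M.~H. Escard\'o.
Properly injective spaces and function spaces.
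\emph{Topology and its Applications} 89:75--120, 1998.

\bibitem[Escard\'o(1999)]{esc99}
M.~H. Escard\'o.
On the compact-regular coreflection of a stably compact locale.
\emph{Electronic Notes in Theoretical Computer Science} 20:213--228, 1999.

\bibitem[Escard\'o(2001)]{esc01}
M.~H. Escard\'o.
The regular-locally-compact coreflection of a stably locally compact locale.
\emph{Journal of Pure and Applied Algebra} 157:41--55, 2001.

\bibitem[Johnstone and Vickers(1991)]{jv}
P.~T. Johnstone and S.~Vickers.
Preframe presentations present.
In \emph{Category Theory (Como, 1990)}, Lecture Notes in Mathematics 1488,
193--212. Springer, 1991.

\bibitem[Kawai(2018)]{kawai}
T.~Kawai.
Presenting de Groot duality of stably compact spaces.
arXiv:1812.06480, 2018.

\bibitem[Lehner(2026)]{lehner}
G.~Lehner.
Algebraic $K$-theory of stably compact spaces.
arXiv:2602.18245, 2026.

\bibitem[Sexton and Simmons(2006)]{ss}
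R.~A. Sexton and H.~Simmons.
Point-sensitive and point-free patch constructions.
\emph{Journal of Pure and Applied Algebra} 207:433--468, 2006.

\bibitem[Tosun(2025)]{tosun}
A.~Tosun.
\emph{Constructive and Predicative Locale Theory in Univalent Foundations}.
PhD thesis, University of Birmingham, 2025. arXiv:2603.01308.

\bibitem[Vermeulen(1994)]{vermeulen}
J.~J.~C. Vermeulen.
Proper maps of locales.
\emph{Journal of Pure and Applied Algebra} 92:79--107, 1994.

\end{thebibliography}

\end{document}
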